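# Infinitary action logic with multiplexing: the exact depth hierarchy, with one division and one variable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pshenitsyn proved that infinitary action logic with multiplexing has the complexity of the $\omega^\omega$-th Turing jump. He conjectured that its fragment of modal depth $k$ has the complexity of the $\omega^k$-th jump. We prove this conjecture. We also show that both results hold (the second for $k\ge2$) with a single variable and only three connectives: one division, multiplexing and Kleene star. The commutative version of this fragment again has complexity $\omega^\omega$, but at each finite depth $k\geq 3$ its complexity drops to exactly $\omega^{k-1}$.

## 1. Introduction

### The calculus

Let $\mathbf L$ be the calculus $!^m\nabla\mathrm{ACT}_\omega$ of Kuznetsov and Speranski [11]. It extends the cut-free full Lambek calculus, which has connectives $\backslash,/,\cdot,\wedge,\vee,\mathbf 0,\mathbf 1$ and axioms $A\vdash A$, and allows empty antecedents. The rules that matter most here are

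$$
\frac{\Pi\vdash B\qquad \Gamma,A,\Delta\vdash C}{\Gamma,A/B,\Pi,\Delta\vdash C}\,(/L)
\qquad
\frac{\Pi,B\vdash A}{\Pi\vdash A/B}\,(/R)
$$

$$
\frac{\Gamma,A^n,\Delta\vdash C}{\Gamma,!A,\Delta\vdash C}\,(!L_n)
\qquad
\frac{A\vdash B}{!A\vdash\, !B}\,(!R)
$$

$$
\frac{(\Gamma,A^n,\Delta\vdash C)_{n<\omega}}{\Gamma,A^*,\Delta\vdash C}\,(*L)
\qquad
\frac{\Pi_1\vdash A\quad\cdots\quad\Pi_n\vdash A}{\Pi_1,\dots,\Pi_n\vdash A^*}\,(*R_n).
$$

Here $n\ge0$, and $A^n$ denotes $n$ copies of $A$. There is also a connective $\nabla$. It has the analogues of $(!L_1)$ and $(!R)$, and formulas $\nabla A$ may be moved within the antecedent. Derivations are well-founded trees. The commutative calculus $\mathbf L^e$ is $\mathbf L$ with the exchange rule.

The *depth* $\operatorname{dp}$ of a formula or sequent is the maximal nesting of $!$ and $*$ in it. As in [15], code ordinals below $\omega^\omega$ by their Cantor normal forms and put

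$$
H(0)=\varnothing,\qquad H(\alpha+1)=H(\alpha)',\qquad H(\lambda)=\{\langle\beta,n\rangle:\beta<\lambda,\ n\in H(\beta)\}
$$

for limit $\lambda\le\omega^\omega$.

### Previous results

Without $!$ and $\nabla$, derivability is $\Pi^0_1$-complete (Buszkowski [2], Palka [14]). Kuznetsov extended that lower bound to the calculus without $\wedge,\vee$ [8] and to the commutative calculus [9]. Without $*$, derivations are finite, so derivability is computably enumerable.

Kuznetsov and Speranski [11] placed $\mathbf L$ between levels $\omega$ and $\omega^\omega$ of the hyperarithmetical hierarchy. The best results on $\mathbf L$ known to me are Pshenitsyn's [15]:

* Derivability is many-one equivalent to $H(\omega^\omega)$. The reduction uses $\backslash,\cdot,\wedge,\nabla,!,*$ and many variables.
* For $k\geq1$, the depth-$k$ fragment lies between levels $\omega^k$ and $\omega^{k+1}$. He conjectured that $\omega^k$ is exact.

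Later, Kuznetsov, Pshenitsyn and Speranski [10] obtained level $\omega^\omega$ for reasoning from star-free hypotheses in $*$-continuous action lattices. Das and Pshenitsyn [3] obtained level $\omega^{\alpha^\omega}$ for $\alpha$-branching multiplicative-additive linear logic with fixed points. These systems have resources that $\mathbf L$ lacks, and the results do not determine the fragments studied here.

### New results

Let $\mathcal C$ be a set of connectives. Write $D_k(\mathcal C)$ for the set of $\mathcal C$-sequents of depth at most $k$ derivable in $\mathbf L$. Define $D^e_k(\mathcal C)$ likewise for $\mathbf L^e$. The value $k=\omega$ imposes no bound. The symbol $\equiv$ denotes recursive isomorphism.

**Theorem.** *Let $\mathcal C$ contain $!$, $*$ and at least one division.*

**(a)** *$D_k(\mathcal C)\equiv H(\omega^k)$ for $2\le k\le\omega$. If $\wedge\in\mathcal C$, this also holds for $k=1$.*

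**(b)** *$D^e_\omega(\mathcal C)\equiv H(\omega^\omega)$. If $\wedge\in\mathcal C$, then $D^e_k(\mathcal C)\equiv H(\omega^k)$ for $2\le k<\omega$.*

**(c)** *If $\mathcal C\subseteq\{\backslash,/,\cdot,\mathbf 1,!,*\}$, then $D^e_k(\mathcal C)\equiv H(\omega^{k-1})$ for $3\le k<\omega$.*

*All these statements remain true for sequents in a single variable.*

Part (a) with $k=\omega$ strengthens the main theorem of [15] by removing $\nabla$, product, conjunction and all but one variable. Part (a) for the full language proves the conjecture of [15] for every $k\ge1$. I do not determine the cases omitted from the statement, such as depth 1 without $\wedge$.

The calculus is symmetric under left–right reflection, so we assume $/\in\mathcal C$. We use effective transfinite recursion and Myhill's isomorphism theorem [16].

## 2. Upper bounds

The rank used in [11, 15] decreases at every logical rule. We gain by charging only for infinitary inferences.

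**Lemma 1.** *Consider an effectively presented calculus whose inferences have either finitely many premises or a computable sequence of premises. Let $\mu$ be a computable map from sequents to $\omega^\omega$. Suppose that, from conclusion to premise, $\mu$ never increases, and that it strictly decreases in infinitary inferences. Put*

$$E_\alpha=\{S: S\text{ is derivable and }\mu(S)<\alpha\}.$$

*Then $E_\lambda\cap R\le_1H(\lambda)$ for every limit $\lambda\le\omega^\omega$ and every decidable set $R$.*

*Proof.* Truncate each branch of a derivation at its first infinitary inference, counting from the root. By König's lemma the remaining tree is finite. Hence $S\in E_{\alpha+1}$ if and only if $\mu(S)\le\alpha$ and $S$ has a finite derivation from conclusions of infinitary inferences all of whose premises lie in $E_\alpha$. So $E_{\alpha+1}$ is $\Sigma^0_2$ in $E_\alpha$, uniformly in $\alpha$.

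Define one-one reductions $h_\alpha$ of $E_\alpha$ to $H(2\alpha)$ by effective transfinite recursion. Here $2\alpha$ is the ordinal product, so $2\lambda=\lambda$ for limits. Let $h_0$ be the identity. The preceding paragraph computes $h_{\alpha+1}$ from $h_\alpha$. At a limit, put

$$
h_\lambda(S)=\begin{cases}\langle2\beta+2,\ h_{\beta+1}(S)\rangle&\text{if }\beta=\mu(S)<\lambda,\\ \langle0,S\rangle&\text{otherwise.}\end{cases}
$$

To intersect with $R$, also send each $S\notin R$ to $\langle 0,S\rangle$. ∎

Call an occurrence of $!B$ or $B^*$ *exposed* if it is not in the scope of another $!$ or $*$. Put

$$\mu(S)=\bigoplus_A\omega^{\operatorname{dp}(A)-1},$$

the natural sum over the exposed occurrences $A$ in $S$.

Read upwards, a rule for $!$ or $*$ replaces an exposed occurrence (two in the case of $(!R)$) by finitely many of smaller depth, and may drop others. It therefore decreases $\mu$ strictly. In every other rule, including permutation and exchange, the exposed occurrences of a premise form a submultiset of those of the conclusion.

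Sequents of depth at most $k$ have $\mu<\omega^k$. Lemma 1 gives

$$D_k(\mathcal C),\ D^e_k(\mathcal C)\le_1H(\omega^k)\qquad(1\le k\le\omega).\tag{1}$$

### The commutative multiplicative case

For the rest of this section, work in $\mathbf L^e$ with connectives $\backslash,/,\cdot,\mathbf1,!,*$. As usual, antecedent formulas are negative, the succedent is positive, and polarity is reversed exactly on entering the denominator of a division.

**Lemma 2 (absorption).** *If $\Gamma\vdash C$ is derivable and has an exposed negative occurrence of $X^*$, then $X,\Gamma\vdash C$ is derivable.*

*Proof.* Identity axioms can be restricted to variables, by the usual induction on formulas. Use induction on such a derivation. Its last inference is neither an axiom nor $(!R)$, because their conclusions have no exposed negative star.

* If it is $(*L)$ on the given occurrence, the premises are $\Gamma',X^n\vdash C$, up to exchange. Those with $n\ge1$ yield $X,\Gamma',X^*\vdash C$.
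* If it is $(*L)$ on another occurrence, apply the induction hypothesis to every premise and reapply the rule.
* Otherwise the occurrence lies in exactly one premise, where it is still exposed and negative. Add $X$ to that premise by induction and reapply the rule, using exchange. ∎

Call an instance of $(*L)$ with conclusion $\Gamma,X^*,\Delta\vdash C$ *redundant* if $\Gamma,\Delta\vdash C$ has an exposed negative occurrence of $X^*$. Replace each redundant instance by the inference with the single premise $\Gamma,\Delta\vdash C$. By Lemma 2, derivability is unchanged.

Give an exposed occurrence $A$ the following weight: $0$ if its depth is 1; the length of $A$ if its depth is 2; and $\omega^{j-2}$ if its depth is $j\ge3$. Let $s(S)$ be the number of *distinct* formulas $X^*$ of depth 1 that have an exposed negative occurrence in $S$. Let $\nu(S)$ be the natural sum of $s(S)$ and all the weights.

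We check the hypotheses of Lemma 1 for $\nu$.

* Rules other than those for $!$ and $*$ expose nothing new and preserve polarity. They do not increase $\nu$.
* Opening an occurrence of depth 1 exposes nothing new. If this is a nonredundant $(*L)$, then $s$ strictly decreases.
* Opening an occurrence $A$ of depth 2 removes its weight, adds only zero weights, and increases $s$ by less than the length of $A$.
* Opening an occurrence of depth $j\ge3$ replaces $\omega^{j-2}$ by a finite natural sum of smaller ordinals, including the increase of $s$.

At depth at most $k$, where $2\le k<\omega$, we have $\nu<\omega^{k-1}$. Thus for these connectives

$$D^e_k(\mathcal C)\le_1H(\omega^{k-1}).\tag{2}$$

Lemma 1 also gives (1) and (2) for the one-variable fragments.

## 3. Tools for the lower bounds

### A game for the jump hierarchy

**Lemma 3.** *There are a computable function $f:\mathbb N^3\to\mathbb N$ and an increasing family $(G_\alpha)_{\alpha<\omega^\omega}$ of subsets of $\mathbb N$, with union $G$, such that:*

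* **(G1)** *$G_0=\{0\}$, and $G_\lambda=\bigcup_{\alpha<\lambda}G_\alpha$ for limit $\lambda$.*
* **(G2)** *If $v\in G_{\alpha+1}$, then $\exists x\forall y\ f(v,x,y)\in G_\alpha$.*
* **(G3)** *If $\exists x\forall y\ f(v,x,y)\in G$, then $v\in G$.*
* **(G4)** *From $\alpha$ and $n$ one can compute $v$ such that $v\in G_{2\alpha+1}$ if $n\in H(\alpha)$, and $v\notin G$ otherwise.*

*Proof.* Number the following statements effectively and bijectively, giving "true" the number $0$:

* "true" and "false", of rank $0$;
* "$n\in H(\alpha)$" and "$n\notin H(\alpha)$", of rank $2\alpha+1$;
* "$\sigma$ is not an initial segment of $H(\alpha)$", for binary strings $\sigma$, of rank $2\alpha+2$.

Let $G_\alpha$ consist of the true statements of rank at most $\alpha$. No rank is a limit, so (G1) holds. Property (G4) is immediate.

Every statement $v$ of positive rank is effectively equivalent to $\exists x\forall y\,f(v,x,y)$, for suitable statements $f(v,x,y)$ of smaller rank. For membership and non-membership in $H(0)$ or $H(\lambda)$, use the definition with dummy quantifiers.

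For the remaining statements, call $\sigma$ an *$n$-witness* if the $n$-th oracle machine halts on $n$ with oracle $\sigma$ within $|\sigma|$ steps. Then:

* $n\in H(\alpha+1)$ if and only if some $n$-witness has all its bits correct for $H(\alpha)$;
* $n\notin H(\alpha+1)$ if and only if every $n$-witness fails to be an initial segment of $H(\alpha)$;
* $\sigma$ fails to be an initial segment if and only if one of its bits is incorrect.

Decidable side conditions are handled by returning "true" or "false". Finally, put $f(v,x,y)=v$ at rank $0$. Now (G2) and (G3) follow. ∎

### Instructions and clocks

Fix a variable $o$ and call the other variables *letters*. Write

$$o/(A_1,\dots,A_r)=(\cdots(o/A_r)/\cdots)/A_1.$$

An *$o$-sequent* has succedent $o$, and its formulas are built from variables using $!$, $*$, $\wedge$ and the operations $o/(A_1,\dots,A_r)$.

For sequences of formulas $\Lambda,\Xi,\Delta$, define the *instruction*

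$$[\Lambda\mid\Xi\Rightarrow\Delta]=o/(\Lambda,\ o/\Delta,\ \Xi).$$

We omit an empty $\Lambda$. The rules $(/R)$ and $(/L)$ give the derived rule

$$\frac{\Gamma,\Delta\vdash o}{[\Lambda\mid\Xi\Rightarrow\Delta],\Lambda,\Gamma,\Xi\vdash o}.$$

Passing from its conclusion to its premise is called *executing* the instruction. The instruction reads $\Lambda$ at the left end and replaces $\Xi$ by $\Delta$ at the right end. By $(*R_i)$, a member $c^*$ of $\Xi$ can match any block $c^i$. The use of one division to move data between the two ends goes back to Buszkowski [1].

We use a simplified form of the "energy" formulas of [15]. For $\alpha=\omega^{j_1}+\dots+\omega^{j_r}$ with $j_1\ge\dots\ge j_r$, define the *clock*

$$\Theta_\alpha(B)=\ !^{j_r}B,\dots,!^{j_1}B,$$

where $!^j$ denotes $j$ nested modalities. Then $\Theta_0(B)$ is empty and $\Theta_{\alpha+1}(B)=B,\Theta_\alpha(B)$.

If the normal form of $\lambda$ is $\gamma+\omega^{j+1}$, put $\lambda[n]=\gamma+\omega^jn$. Read upwards, $(!L_n)$ turns $\Theta_\lambda(B)$ into $\Theta_{\lambda[n]}(B)$. The ordinals $\lambda[n]$ are cofinal in $\lambda$.

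### Models

Following Lafont's method [12], we prove underivability by phase semantics.

A *quantale* is a complete lattice with a monoid product that distributes over all joins. Interpret the Lambek connectives as usual, and put

$$a^*=\bigvee_{n\ge0}a^n,\qquad !a=\bigwedge_{n\ge0}a^n.$$

All rules not involving $\nabla$ are sound, by inspection. Exchange is sound in commutative quantales. Since derivations are cut-free, a $\nabla$-free sequent that fails in a quantale is not derivable in $\mathbf L$. If the quantale is commutative, the sequent is not derivable in $\mathbf L^e$.

For a monoid $M$ and a set $W\subseteq M$, define

$$\operatorname{cl}X=\{e\in M:\ \forall w,w'\in M\ (wXw'\subseteq W\Rightarrow wew'\in W)\}.$$

The closed sets form a quantale $Q(M,W)$, which is commutative if $M$ is. This is the standard nucleus construction [4]. The product is $\operatorname{cl}(XY)$ and the unit is $\operatorname{cl}\{1\}$. Meets are intersections, joins are closures of unions, and $Y/X=\{e:eX\subseteq Y\}$.

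The set $W$ is closed. Our monoids will contain the letters, and we put $\|o\|=W$ and $\|a\|=\operatorname{cl}\{a\}$. Then

$$\|o/(A_1,\dots,A_r)\|=\{e:\ e\,\|A_1\|\cdots\|A_r\|\subseteq W\}.\tag{3}$$

By the definition of closure, a factor $\|a\|$ in (3) may be replaced by $\{a\}$, and a factor $\|a^*\|$ by $\{a^n:n\ge0\}$.

Call a formula $A$ *valid* if $1\in\|A\|$. Validity is preserved by $!$ and $\wedge$. If $A_1,\dots,A_r\vdash o$ holds in the model and $e_i\in\|A_i\|$ for all $i$, then $e_1\cdots e_r\in W$.

### One variable

Reductions to one variable are known for related calculi [6, 7]. The following one handles $!$ and $*$, with or without exchange.

**Lemma 4.** *From an $o$-sequent $S$ one can compute a one-variable sequent $S^\circ$ of the same depth, by substituting formulas built with $/$ alone. If $S$ is derivable, so is $S^\circ$. If $S$ fails in some quantale, so does $S^\circ$, and likewise for commutative quantales.*

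*Proof.* List the variables as $a_1,\dots,a_n$, with $a_n=o$. Fix a variable $\pi$ and substitute for $a_i$ the formula $\pi/(\pi,\dots,\pi)$ with $n+i$ denominators. Substitution preserves derivability.

Suppose $S$ fails in $Q$ under the valuation $a_i\mapsto x_i$. Give $Q^{\mathbb N}$ the pointwise order and the product $(XY)_j=\bigvee_{l\le j}X_lY_{j-l}$. This is a quantale, commutative if $Q$ is, and

$$(Y/X)_j=\bigwedge_l Y_{j+l}/X_l.$$

Interpret $\pi$ by the sequence $P$ with

$$P_1=1,\qquad P_{n+i}=x_i\quad(1\le i\le n),\qquad P_j=\top\quad(j>2n),$$

and all other entries $\bot$.

Among the entries of $P^{n+i}$ with index at most $2n$, the entry with index $n+i$ is $1$ and the others are $\bot$. Indeed, replacing a factor $P_1$ by any later non-$\bot$ entry raises the index by at least $n$. It follows that

$$(P/P^{n+i})_0=x_i.$$

Moreover, the new value $O=P/P^{2n}$ of $o$ has $O_j=\top$ for all $j\ge1$. Hence $(O/X)_0=O_0/X_0$ for every $X$.

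The map $X\mapsto X_0$ also preserves the unit, products, joins and meets. By induction, the zeroth entry of the new value of each formula in $S$ is its old value. So $S^\circ$ fails in $Q^{\mathbb N}$. ∎

## 4. The non-commutative lower bound

**Proposition 5.** *Given $j\ge2$ and $N,v\in\mathbb N$, one can compute an $o$-sequent in $/,!,*$ of depth at most $j$ which*

* *is derivable in $\mathbf L$ if $v\in G_{\omega^{j-1}N}$;*
* *fails in a quantale if $v\notin G$.*

*If $\wedge$ is allowed, this also holds for $j=1$.*

Without product or conjunction, we cannot bundle several instructions under a clock. We therefore use one instruction, which only records a play of the game. All computation is postponed until the play ends.

### Transcripts

A *transcript* is a word over the letters $t,u,d$ of the form

$$\rho=u^{v_0}d\ t^{x_1}u^{y_1}d\ \cdots\ t^{x_r}u^{y_r}d\qquad(r\ge0).$$

Its *value* is $\operatorname{val}\rho=v_r$, where $v_i=f(v_{i-1},x_i,y_i)$. The set $L$ of transcripts of value $0$ is decidable.

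We use nondeterministic pushdown automata with input alphabet $\{1,\dots,s\}$. A transition $(q,i,\xi,\delta,q')$ reads $i$, replaces the suffix $\xi$ of the stack by $\delta$, and changes the state from $q$ to $q'$. An automaton *accepts $z$ from $w$* if, started with stack $w$, it can read $z$ and reach its final state with empty stack.

**Lemma 6.** *There are automata $\mathcal A_0,\mathcal A_1$ such that a word $w\in\{t,u,d\}^*$ belongs to $L$ if and only if some $z$ is accepted from $w$ by both.*

*Proof.* We use Hartmanis's valid computations [5], at first allowing moves that read no input. Take a one-tape Turing machine for $L$ whose accepting computations have an odd number of steps. Write a computation with alternate configurations reversed:

$$z=C_0^R\,;\,C_1\,;\,C_2^R\,;\ \cdots\ ;\,C_{2r+1}.$$

The automaton $\mathcal A_0$ pops $w$ while checking that $C_0$ is the initial configuration on $w$. It then checks the steps $C_{2i-1}\to C_{2i}$. The automaton $\mathcal A_1$ discards $w$, checks the steps $C_{2i}\to C_{2i+1}$, and checks that the last configuration accepts.

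Each step is checked by pushing one configuration above a marker and popping it against the next. Any part of $w$ not popped at the start stays on the stack and prevents acceptance.

Finally, add a blank input symbol. Make each move that read nothing read a blank, and let every state skip blanks. A word accepted by both old automata has a padding accepted by both new ones. Erasing blanks gives the converse. ∎

We may assume that the two automata share an initial state $m$, which no transition enters, and otherwise have disjoint states. Let their final states be $h_0$ and $h_1$. Regard all states and stack symbols as distinct letters. Take five further letters $p,g,\#,c,b$, and count $p$ and $g$ among the *state letters*.

### The sequent

For $a\in\{t,u,d\}$ put $\hat a=[m\Rightarrow a,m]$. Extend this notation to words letter by letter.

For each transition $(q,i,\xi,\delta,q')$ of either automaton, form the instruction

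$$R=[\#,c^i\mid\xi,q\Rightarrow\delta,q'].$$

Let $T$ be the sequence of all the formulas $!R$. Define

$$
\begin{aligned}
I&=[\hat t,p\Rightarrow\hat u^*,\hat d,!\hat t,p], &\qquad \mathit{Stop}&=[\hat t,p\Rightarrow g],\\
Z&=[c^*,g\Rightarrow T,\#,c^s,g], & \mathit{Go}&=[c^*,g\Rightarrow\,!F_0,!F_1,b^*,m],\\
F_0&=o/h_0, & F_1&=o/(b^*,b,h_1).
\end{aligned}
$$

For a transcript $\rho$, let $S(\alpha,\rho)$ be the sequent

$$\Theta_\alpha(I),\ \mathit{Stop},\ !Z,\ \mathit{Go},\ \hat\rho,\ !\hat t,\ p\ \vdash o.$$

The formula $I$ has depth 1, while $!Z$ and $\mathit{Go}$ have depth 2. So $S(\omega^{j-1}N,u^vd)$ has depth at most $j$. This is the sequent for Proposition 5.

The key feature of $I$ is that it removes one $\hat t$ before releasing $\hat u^*$. This forces the multiplicity of $!\hat t$ to be chosen before the multiplicity of $\hat u^*$ is known.

### Derivability

We show by induction on $\alpha$ that $S(\alpha,\rho)$ is derivable whenever $\operatorname{val}\rho\in G_\alpha$. Derivations are described from the root upwards.

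*Limit case.* By (G1), choose $n$ with $\operatorname{val}\rho\in G_{\alpha[n]}$. Apply $(!L_n)$ to the clock.

*Successor case, $\alpha=\beta+1$.* Choose $x$ by (G2). Expand $!\hat t$ to $\hat t^{x+1}$, execute $I$, and apply $(*L)$ to $\hat u^*$. The premises are $S(\beta,\rho t^xu^yd)$ for $y\in\mathbb N$. They are derivable by induction.

*Case $\alpha=0$.* Here $\rho\in L$. Choose $z=i_1\cdots i_n$ by Lemma 6. Expand $!\hat t$ to $\hat t$ and execute $\mathit{Stop}$.

Expand $!Z$ to $Z^n$, execute these copies, and then execute $\mathit{Go}$. The first execution removes no $c$. The following ones shorten the successive blocks $c^s$ to $c^{i_1},\dots,c^{i_n}$. We reach

$$\hat\rho,\ K,\ !F_0,!F_1,\ b^*,\ m\vdash o,\qquad\text{where }K=T,\#,c^{i_1},\dots,T,\#,c^{i_n}.$$

Apply $(*L)$ to $b^*$. In the $l$-th premise, execute the members of $\hat\rho$ to reach

$$K,\ !F_0,!F_1,\ b^l,\ \rho,\ m\vdash o.$$

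Let $r=\min(l,1)$, and follow an accepting run of $\mathcal A_r$ on $z$. From each $T$ in turn, keep one copy of the required instruction, erase the other formulas by $(!L_0)$, and execute that instruction. This leaves $!F_0,!F_1,b^l,h_r\vdash o$, which is derivable using one copy of $F_r$.

### The countermodel

Let $M$ be the free monoid on our letters and two extra symbols $\tau,\diamond$. The symbol $\tau$ represents an unexpanded $!\hat t$. The symbol $\diamond$ serves only to bound $\|\hat t\|$ from above.

Let $W$ be the least subset of $M$ satisfying the following clauses, for all $w,w'\in M$, $e\in\{t,\tau\}^+$ and $i,n\in\mathbb N$.

* **(W0)** The words $h_0$, $b^{n+1}h_1$ and $\diamond tm$ belong to $W$.
* **(W1)** If $(q,i,\xi,\delta,q')$ is a transition and $w\delta q'\in W$, then $\#c^iw\xi q\in W$.
* **(W2)** If $a\in\{t,u,d\}$ and $wam\in W$, then $awm\in W$.
* **(W3)** If $wb^lm\in W$ for all $l$, then $wc^ng\in W$.
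* **(W4)** If $w\#c^ig\in W$, then $wc^ng\in W$.
* **(W5)** If $wg\in W$, then $wep\in W$.
* **(W6)** If $wu^yd\tau p\in W$ for all $y$, then $wep\in W$.
* **(W7)** If $wt^nw'\in W$, then $w\tau w'\in W$.

Every word in $W$ contains exactly one state letter. We work in $Q(M,W)$.

**Claim 1.** *We have $a\in\|\hat a\|$ for $a\in\{t,u,d\}$. Also $\tau\in\|!\hat t\|$ and $\|\hat t\|\subseteq\{t,\tau\}^+$.*

*Proof.* The first assertion follows from (W2) and (3). By (W7), $\tau\in\operatorname{cl}\{t^n\}$ for every $n$, which gives the second.

For the third, let $e\in\|\hat t\|$. By (W0), $\diamond\in\|o/(t,m)\|$, so $e\diamond m\in W$.

Words of $W$ whose state is an automaton state other than $m$ arise from $h_0$ and $b^{n+1}h_1$ by (W1) and (W7). They contain no $\diamond$. Hence a word of $W$ containing both $\diamond$ and $m$ arises from $\diamond tm$ by (W2) and (W7) alone. Apart from one $\diamond$ and one $m$, such a word consists of a positive number of symbols from $\{t,\tau\}$. ∎

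**Claim 2.** *The formulas $I$, $\mathit{Stop}$, $Z$ and $\mathit{Go}$ are valid.*

*Proof.* Use (3). The formulas $F_0,F_1$ are valid by (W0), and each transition instruction is valid by (W1). So $!F_0$, $!F_1$ and the members of $T$ are valid. Validity of $\mathit{Go}$ and $Z$ now follows from (W3) and (W4).

If $w\in\|o/(\hat u^*,\hat d,!\hat t,p)\|$, then Claim 1 gives $wu^yd\tau p\in W$ for all $y$. By (W6) and Claim 1, $w\|\hat t\|p\subseteq W$. So $I$ is valid. The same argument with (W5) applies to $\mathit{Stop}$. ∎

**Claim 3.** *If $w\in\{t,u,d\}^*$ and $wg\in W$, then $w\in L$.*

*Proof.* Trace the inductive generation of $wg$ backwards. The symbols $\tau$ and $\diamond$ never appear. After finitely many uses of (W4) we meet (W3). Hence there is a single word $\zeta\in(\#c^*)^*$ such that $w\zeta b^lm\in W$ for both $l=0$ and $l=1$.

While the first letter is $t$, $u$ or $d$, only (W2) applies. So $\zeta b^lwm\in W$ for both values of $l$. The word $\zeta$ is nonempty, because no clause produces $bwm$.

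From this point only (W1) applies, until (W0) is reached. Clause (W1) preserves the number of letters $b$, so the trace ends at $h_0$ when $l=0$ and at $bh_1$ when $l=1$. Each backward step removes a prefix $\#c^i$ and performs a transition reading $i$ on the stack part of the word.

Thus $\zeta=\#c^{i_1}\cdots\#c^{i_n}$, and both automata accept $i_1\cdots i_n$ from $w$. Lemma 6 gives $w\in L$. ∎

**Claim 4.** *Let $\rho$ be a transcript. If $\rho\tau p\in W$, or $\rho t^np\in W$ for some $n$, then $\operatorname{val}\rho\in G$.*

*Proof.* Use induction on the generation of $W$. The last clause is (W5), (W6) or (W7). In case (W7), the premise is $\rho t^np$ and the induction hypothesis applies.

In the other two cases, the word $w$ of the clause equals $\rho t^x$ for some $x$, because $\rho$ ends in $d$ and $e$ is nonempty.

In case (W5), Claim 3 gives $\rho t^x\in L$. So $x=0$ and $\operatorname{val}\rho=0\in G$.

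In case (W6), the induction hypothesis applies to each transcript $\rho t^xu^yd$. It gives $f(\operatorname{val}\rho,x,y)\in G$ for all $y$. Now use (G3). ∎

Suppose $S(\alpha,\rho)$ holds in the model. Claims 1 and 2 give $\rho\tau p\in W$, and Claim 4 gives $\operatorname{val}\rho\in G$. This proves Proposition 5 for $j\ge2$.

### Depth 1 with conjunction

If $\wedge$ is available, make three changes:

* replace $T$ by the conjunction of the transition instructions;
* replace $!F_0,!F_1$ in $\mathit{Go}$ by $F_0\wedge F_1$;
* replace $Z$ by $\bigwedge_{i=1}^s[g\Rightarrow T,\#,c^i,g]$.

The derivation now makes its choices by the left rule for $\wedge$. The new formulas are valid in the same model, by (W0), (W1), (W3) and (W4). The sequent $S(N,u^vd)$ now has depth 1. This completes the proof of Proposition 5. ∎

## 5. The commutative lower bound

**Proposition 7.** *Given $j\ge2$ and $N,v\in\mathbb N$, one can compute an $o$-sequent in $/,!,*$ of depth at most $j+1$ which*

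* *is derivable in $\mathbf L^e$ if $v\in G_{\omega^{j-1}N}$;*
* *fails in a commutative quantale if $v\notin G$.*

*If $\wedge$ is allowed, depth $j$ suffices.*

### Programs

Let $M$ be the free commutative monoid on finitely many letters, divided into *counters* and *states*. A *configuration* is an element $\gamma q$, where $q$ is a state and $\gamma$ is a product of counters. A *program* is a finite set of instructions of three kinds.

* A *plain* instruction $[\xi,q\Rightarrow\delta,q']$, where $\xi,\delta$ consist of counters, applies to $\gamma\xi q$. Its outcome is $\gamma\delta q'$.
* A *universal* instruction $[q\Rightarrow a^*,q']$, where $a$ is a counter, applies to $\gamma q$. Its outcomes are all the $\gamma a^nq'$.
* A *halting* instruction $o/q$ applies only to the configuration $q$. It has no outcomes.

Let $W$ be the least set that contains every configuration to which some instruction applies with all outcomes in $W$. By (3), every instruction of the program is valid in $Q(M,W)$.

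A *move* is one application of a universal or halting instruction, or $n\ge0$ consecutive applications of one plain instruction. Put $\mathrm{Acc}_0=\varnothing$. Let $\mathrm{Acc}_{\alpha+1}$ consist of the configurations that have a move with all outcomes in $\mathrm{Acc}_\alpha$. Take unions at limits. These sets increase with $\alpha$.

For each instruction $R$, put $B_R=\,!R$. If $\wedge$ is allowed, put $B_R=R\wedge(o/o)$ instead for universal $R$. Let $\Omega_\alpha$ be the concatenation of the clocks $\Theta_\alpha(B_R)$ over all $R$.

**Lemma 8.** *If $\gamma q\in\mathrm{Acc}_\alpha$, then $\Omega_\alpha,\gamma,q\vdash o$ is derivable in $\mathbf L^e$. If $\gamma q\notin W$, this sequent fails in $Q(M,W)$.*

*Proof.* The second assertion holds because all members of $\Omega_\alpha$ are valid.

For the first, note that every member of $\Omega_\alpha$ can be discarded. Either $(!L_0)$ applies, or we select the conjunct $o/o$ and apply $(/L)$.

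Use induction on $\alpha$. At a limit, lower all the clocks to the same sufficiently large $\alpha[n]$. At a successor, each clock supplies one $B_R$. Use the appropriate one to perform the move and discard the others. After a universal move, apply $(*L)$. For a halting move, discard the remaining clocks too and use $o/q,q\vdash o$. ∎

### Forks and zero tests

Zero tests are usually simulated by additive branching [13]. We obtain the branching from the star instead.

A *fork* at $q$, with side branch $q_0$ and continuation $q_1$, uses a private counter $e$ and a private state $r$. The only instructions at $q$ and $r$ are

$$[q\Rightarrow e^*,r],\qquad[e,e,r\Rightarrow e,r],\qquad[r\Rightarrow q_0],\qquad[e,r\Rightarrow q_1].$$

We require that $r$ be unreachable from $q_0$ in the control graph. If $\gamma$ contains no $e$, the fork has two properties.

1. If $\gamma q_0,\gamma q_1\in\mathrm{Acc}_\alpha$, then $\gamma q\in\mathrm{Acc}_{\alpha+3}$.
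2. If $\gamma q\in W$, then both $\gamma q_0$ and $\gamma q_1$ enter $W$ at earlier stages.

For the first property, go to $q_0$ if no $e$ was added. Otherwise reduce the number of $e$'s to one and go to $q_1$.

For the second, consider the outcomes $\gamma r$ and $\gamma er$. The former can only lead to $\gamma q_0$. The latter leads to $\gamma q_1$ or to $\gamma eq_0$. But $\gamma eq_0\notin W$, since its $e$ can never be removed.

Call the counters that are not private to a fork *registers*. A *zero test* of a register $a$ is a fork whose side branch is a state $z_a$. The only instructions at $z_a$ are $o/z_a$ and $[a',z_a\Rightarrow z_a]$ for each register $a'\ne a$.

Let $\gamma$ be a product of registers. Then $\gamma z_a\in W$ if and only if $a$ does not occur in $\gamma$. In that case $\gamma z_a\in\mathrm{Acc}_\omega$.

### The program

Take a deterministic Minsky machine with input registers $V,X,Y,U$ and auxiliary registers that start empty. Choose it so that, on input $(v,x,y,v')$, it halts with all registers empty if $v'=f(v,x,y)$, and diverges otherwise.

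Translate each increment into a plain instruction. Translate each conditional decrement into a choice between a plain decrement and a jump to a zero test. Give the final state a halting instruction. Call the result the *verifier*.

By the fork properties, the verifier's initial configuration lies in $\mathrm{Acc}_\omega$ if $v'=f(v,x,y)$. Otherwise it is not in $W$, since the divergent computation would give an infinite descending sequence of stages.

The main program has a state $p$ with the halting instruction $o/p$. From $p$ it may also run the following round, whose phases use separate states.

1. Add any number to $X$ by a plain loop.
2. Apply a universal instruction to $Y$.
3. Add any number to $U$ by a plain loop.
4. Fork, with the verifier as side branch.
5. Decrease $V,X,Y$ by plain loops, and zero-test each of them.
6. Transfer units from $U$ to $V$ by a plain loop, zero-test $U$, and return to $p$.

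No side branch can return to its own fork, as required. We first claim that

$$V^vp\in W\ \Longrightarrow\ v\in G.\tag{4}$$

Use induction on the stage at which $V^vp$ enters $W$. If the halting instruction is used, then $v=0$. Otherwise, phase 1 fixes some $x$. For each outcome $y$ of phase 2, phase 3 fixes some $v'$. The verifier forces $v'=f(v,x,y)$. The zero tests force the round to end at $V^{v'}p$, which enters $W$ at an earlier stage. So $f(v,x,y)\in G$ for all $y$, and (G3) gives $v\in G$.

Conversely, there is a constant $c\geq1$ such that a correctly played round needs at most $c$ moves to return to $p$ or to enter a side branch. The configurations at which its side branches start lie in $\mathrm{Acc}_\omega$. Induction on $\alpha$, using (G1) and (G2), therefore gives

$$v\in G_\alpha\ \Longrightarrow\ V^vp\in\mathrm{Acc}_{\omega+c\cdot\alpha}.\tag{5}$$

*Proof of Proposition 7.* For $j\ge2$ we have $\omega+c\cdot\omega^{j-1}N\le\omega^{j-1}(N+1)$. By (4), (5) and Lemma 8, the sequent

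$$\Omega_{\omega^{j-1}(N+1)},\ V^v,\ p\vdash o$$

has the two required properties. Each $B_R$ has depth at most 2, or at most 1 in the version with $\wedge$. The clocks add $j-1$ to the depth. ∎

## 6. Proof of the Theorem

The upper bounds are (1) and (2).

For the lower bounds, let $H(\omega^\ell)$ be the set named in the relevant case. Thus $\ell=k$ in (a) and (b), and $\ell=k-1$ in (c).

Given an input $i$, we can compute $v$ and $\gamma<\omega^\ell$ such that

$$i\in H(\omega^\ell)\Rightarrow v\in G_\gamma,\qquad i\notin H(\omega^\ell)\Rightarrow v\notin G.$$

If $i=\langle\alpha,n\rangle$ with $\alpha<\omega^\ell$, use (G4) and take $\gamma=2\alpha+1$. Otherwise take $\gamma=0$ and a fixed $v\notin G$.

If $\ell$ is finite, put $j=\ell$. If $\ell=\omega$, choose a finite $j\ge2$ with $\gamma<\omega^j$. Then choose $N$ with $\gamma\le\omega^{j-1}N$.

Apply Proposition 5 for (a), or Proposition 7 for (b) and (c), and then apply Lemma 4. The result is a one-variable $\mathcal C$-sequent of depth at most $k$. It is derivable in the relevant calculus if and only if $i\in H(\omega^\ell)$.

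Any larger $N$ works equally well, and the antecedent has at least $N$ formulas. We can therefore make its length strictly increase with $i$, so that the reduction is one-one. Myhill's theorem gives the recursive isomorphisms. ∎
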